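\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage{fullpage}

\newtheorem{lem}{Lemma}
\newtheorem{theo}{Theorem}

\newcommand{\R}{\mathbb R}
\newcommand{\e}{\varepsilon}
\newcommand{\p}{\partial}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\curl}{\operatorname{curl}}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathcal O}
\newcommand{\cU}{\mathcal U}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\cE}{\mathcal E}
\newcommand{\cG}{\mathcal G}
\newcommand{\nn}{\mathbf n}
\newcommand{\step}[1]{\medskip\noindent{\bf #1}}
\newcommand{\fin}{\hfill$\Box$\medskip}

\title{The KdV limit of water waves on a shear flow}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that the Korteweg--de Vries equation describes long gravity waves on a current whose vorticity is of order one and not constant, as derived formally by Benjamin, Benney, and Freeman and Johnson. The current is any smooth profile with $U'U''\le 0$, a condition which for monotone currents is almost necessary for spectral stability. Every smooth solution of KdV is followed, for times $T_0\e^{-3}$ with $T_0$ arbitrary and with an error $O(\e^4)$, by a solution of the free surface Euler equations with well-prepared initial velocity. We control the error in $L^2$ by a modulated energy of Arnold type, whose growth rate is $\e^3$ although the shear is of order one. We then show that high Sobolev norms grow at most polynomially in $1/\e$, and conclude by interpolation.
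\end{abstract}

\section{Introduction}

We consider the two-dimensional Euler equations for a layer of fluid with a free surface, under gravity and above a flat bottom. In units where gravity and the depth at rest equal $1$, the fluid fills the domain $\Omega_t=\{(x,y):x\in\R,\ 0<y<1+\eta(t,x)\}$, with upper boundary $\Gamma_t$, and
\begin{equation}\tag{WW}
\left\{\begin{array}{ll}
\p_t u+u\cdot\nabla u+\nabla p=0,\quad \dv u=0 & \mbox{in }\Omega_t,\\
\p_t\eta=u\cdot\nn,\quad p=\eta & \mbox{on }\Gamma_t,\\
u_2=0 & \mbox{on }\{y=0\}.
\end{array}\right.
\end{equation}
Here $\nn=(-\p_x\eta,1)$, and $p$ is the deviation of the pressure from its value $1-y$ at rest. We set $D_t=\p_t+u\cdot\nabla$ and $\omega=\curl u=\p_yu_1-\p_xu_2$. When $\omega\ne0$, this system is the basic model for waves on rivers and tidal currents (see \cite{J}).

Each $U\in C^\infty([0,1])$ gives a stationary solution $\eta=0$, $u=(U(y),0)$, $p=0$, and we study solutions close to this shear flow. We fix a smooth extension of $U$ to $[0,2]$ and assume that
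\begin{equation}\label{hyp}
U'(y)\,U''(y)\le 0\qquad\mbox{for }0\le y\le1 .
\end{equation}
Thus $|U'|$ does not increase with height, and $U'$ does not change sign on $[0,1]$. The standard examples are the half parabola $U=F(2y-y^2)$ and the logarithmic law $U=F\log(1+y/y_0)$, for any $F\in\R$ and $y_0>0$. Assumption \eqref{hyp} is a stability condition, see \cite{Y}. For $U'>0$, Liu and Zeng \cite{LZ} proved that it implies spectral stability. They also proved that the flow is unstable as soon as $U''$ has a nondegenerate interior zero, or is positive at points accumulating at the bottom or at the surface.

\subsection{The KdV asymptotic regime on a shear flow}

Long waves travel at one of the two speeds $c\notin U([0,1])$ which satisfy the Burns condition \cite{Bu}
\begin{equation}\label{burns}
\int_0^1\frac{dy}{\gamma(y)^2}=1,\qquad \gamma=U-c .
\end{equation}
We fix one of them and put
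$$
\vartheta(y)=\gamma(y)\int_0^y\gamma^{-2},\qquad I_j=\int_0^1\gamma^{-j},\qquad J=\int_0^1\vartheta^2 .
$$
Note that $I_3\neq0$. In the scaling
\begin{equation}\label{scaling}
X=\e(x-ct),\qquad T=\e^3t,\qquad \mu=\e^2,
\end{equation}
one expects that $\eta\simeq\e^2A(T,X)$, where $A$ solves the Korteweg--de Vries equation
\begin{equation}\tag{KdV}
-2I_3\,\p_TA+3I_4\,A\p_XA+J\,\p_X^3A=0 .
\end{equation}

We recall the formal derivation, in the coordinates of Zakharov \cite{Z}. Suppose that the fluid is foliated by material lines $y=Y(t,x,\lambda)$, $0\le\lambda\le1$, which carry the vorticity $U'(\lambda)$. Let $V(t,x,\lambda)$ be the velocity on these lines and $K=V_1+V_2Y_x$. Incompressibility, the value of the vorticity, the transport of the lines and the condition on the pressure read respectively
\begin{align}
&V_2=V_1Y_x-\p_x\int_0^\lambda V_1Y_\lambda, \label{sl1}\\
&K_\lambda-\p_x(V_2Y_\lambda)=U'(\lambda)Y_\lambda,\label{sl2}\\
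&\p_tY_\lambda+\p_x(V_1Y_\lambda)=0,\label{sl3}\\
&\p_tK+\p_x\Big(\tfrac12K^2-\tfrac12V_2^2(1+Y_x^2)+Y\Big)=0\quad\mbox{at }\lambda=1.\label{sl4}
\end{align}
We use the ansatz
\begin{equation}\label{ansatz}
Y=\lambda+\mu\zeta,\quad \zeta=\int_0^\lambda h,\quad V_1=U(\lambda)+\mu q,\quad V_2=\e^3w,\quad K_{|\lambda=1}=U(1)+\mu\kappa,
\end{equation}
where $h,q,w$ depend on $(T,X,\lambda)$ and $\kappa$ on $(T,X)$. Set $W=(h,\kappa)$ and $\beta[W]=\kappa+\int_1^\lambda U'h$. Then \eqref{sl1} and \eqref{sl2} become
\begin{align}
&w=(U+\mu q)\zeta_X-\p_X\int_0^\lambda(Uh+q+\mu hq),\label{defw}\\
&q=\beta[W]+\mu\cG,\qquad \cG=\cG(h,q)=\int_1^\lambda\p_X\big(w(1+\mu h)\big)-\mu w\zeta_X .\label{defq}
\end{align}
They determine $q$ and $w$ from $W$ as formal series in $\mu$. Equations \eqref{sl3} and \eqref{sl4} take the form
\begin{equation}\label{syst}
\mu\,\p_TW+\p_X\big(\cL W+\mu\,\cN_\mu(W)\big)=0,
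\end{equation}
where
$$
\cL W=\big(\gamma h+\beta[W],\ \gamma(1)\kappa+\zeta(1)\big),\qquad
\cN_\mu(W)=\Big(\cG+hq,\ \tfrac12\kappa^2-\tfrac\mu2\big[w^2(1+\mu^3\zeta_X^2)\big]_{\lambda=1}\Big).
$$
Here $\zeta(1)$ is the value at $\lambda=1$. Comparing the $\lambda$-derivatives and the values at $\lambda=1$, one checks that
\begin{equation}\label{betaL}
\beta[\cL W]=\gamma\,\beta[W]+\zeta(1).
\end{equation}
Introduce the vector $r=(\gamma^{-2},-1/\gamma(1))$, for which $\beta[r]=-1/\gamma$, and the linear form
$$
\ell(F)=\int_0^1\Big(\frac{F_1}{\gamma}-\frac{\beta[F]}{\gamma^2}\Big)=\int_0^1\vartheta'F_1-F_2 .
$$
By \eqref{burns} and \eqref{betaL}, we have $\cL r=0$, $\ell\circ\cL=0$ and $\ell(r)=2I_3$. At leading order, \eqref{syst} therefore forces $W=Ar$. For such a $W$ and $\mu=0$, we find
\begin{equation}\label{leading}
\zeta=A\vartheta/\gamma,\quad q=-A/\gamma,\quad w=\vartheta A_X,\quad
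\cN_0(Ar)=A_{XX}\Big(\int_1^\lambda\vartheta,\,0\Big)+A^2\Big(-\frac1{\gamma^3},\,\frac1{2\gamma(1)^2}\Big).
\end{equation}
Using the second expression of $\ell$ for the linear term and the first one for the quadratic term, we get
\begin{equation}\label{ellN}
\ell\big(\cN_0(Ar)\big)=-JA_{XX}-\tfrac32I_4A^2 .
\end{equation}
Applying $\ell$ to \eqref{syst} now gives (KdV).

\medskip

This regime goes back to Benjamin \cite{Bj} for steady waves, and to Benney \cite{Bn} and Freeman and Johnson \cite{FJ} for the evolution problem. For irrotational flows, the KdV approximation was justified by Craig \cite{Cr}, Kano and Nishida \cite{KN} and Schneider and Wayne \cite{SW}, see also \cite{BCL,AL,L1}. For general currents, steady solitary waves close to the KdV soliton were constructed by Hur \cite{Hu} and by Groves and Wahl\'en \cite{GW}. For time-dependent waves with vorticity, the uniform estimates of Castro and Lannes \cite{CL} allow one to justify shallow water models, including KdV \cite{Me}, when the vorticity tends to zero with the small parameters. The special case of constant vorticity reduces to a problem on the surface, and in deep water it leads to the Benjamin--Ono equation \cite{IRTW}.

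The survey \cite{L2} lists long waves over strong currents among the problems beyond the scope of the existing justifications. To our knowledge, (KdV) has not been justified for any current with $U''\not\equiv0$. The difficulty is that the usual energy estimates grow like $\exp(Ct\|U'\|_{L^\infty})$, whereas one has to reach $t\sim\e^{-3}$.

\subsection{The KdV asymptotic regime for smooth initial data}

We write $H^\infty=\bigcap_mH^m$. A datum $(\eta_0,u_0)$ is called \emph{admissible} if $\eta_0\in H^\infty(\R)$, $\inf(1+\eta_0)>0$, $\sup\eta_0<1$, $u_0-(U,0)\in H^\infty(\Omega_0)$, and $u_0$ is divergence free and tangent to the bottom. A solution is \emph{smooth} if $\eta$, $u-(U,0)$, $p$ and all their time derivatives are bounded in every Sobolev space on compact time intervals. We denote by $a=1-\p_yp_{|\Gamma_t}$ the Taylor coefficient. For velocities which decay at infinity, the following statement is contained in the work of Wang, Zhang, Zhao and Zheng.

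\begin{theo}[\cite{WZZZ}]\label{thW}
Let $U=0$. For every admissible datum such that $\inf a(0,\cdot)>0$, (WW) has a unique local smooth solution. It can be continued as long as $\|\eta\|_{H^4}+\|u\|_{H^4(\Omega_t)}$ stays bounded and $a$ and $1+\eta$ stay bounded away from zero.
\end{theo}

A current does not decay at infinity, so we shall first deduce the following variant.

\begin{theo}\label{thloc}
There exist $\delta_0>0$ and $t_0>0$, depending only on $U$, such that for every admissible datum with $\|\eta_0\|_{H^{10}}+\|u_0-(U,0)\|_{H^{10}(\Omega_0)}\le\delta_0$, (WW) has a unique smooth solution on $[0,t_0]$.
\end{theo}

For $A_0\in H^\infty(\R)$, (KdV) has a unique solution $A\in C^\infty(\R,H^\infty)$ with $A(0)=A_0$, see \cite{BS}. Our main result relates it to (WW).

\begin{theo}\label{thmain}
Assume \eqref{hyp}, and let $c\notin U([0,1])$ satisfy \eqref{burns}. Let $A_0\in H^\infty(\R)$ and $T_0>0$. There exist $\e_0>0$, $C>0$, $y_*>1$ and, for $0<\e\le\e_0$, a velocity field $u_0^\e$ on $\R\times[0,y_*]$ with the following property. The datum
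$$
\eta(0,x)=\e^2A_0(\e x),\qquad u(0)=u_0^\e
$$
is admissible, the corresponding smooth solution of (WW) exists on $[0,T_0\e^{-3}]$, and on this interval
\begin{equation}\label{main}
\big\|\eta-\e^2A\big\|_{L^\infty(\R)}+\big\|u_1-U+\e^2A\,\vartheta'\big\|_{L^\infty(\Omega_t)}+\frac1\e\big\|u_2-\e^3A_X\,\vartheta\big\|_{L^\infty(\Omega_t)}\le C\e^4,
\end{equation}
where $A$ is evaluated at $(\e^3t,\e(x-ct))$. The same estimate holds for the $L^2$ norms, with $C\e^{7/2}$ on the right.

Moreover, there is an absolute constant $M$ such that these conclusions hold for every admissible datum satisfying
\begin{equation}\label{ball}
\|\eta_0-\e^2A_0(\e\,\cdot)\|_{H^{11}(\R)}+\|u_0-u_0^\e\|_{H^{11}(\Omega_0)}\le\e^M .
\end{equation}
\end{theo}

There is no restriction on the size of $U$, $A_0$ or $T_0$. Both directions of propagation are covered, and $U'$ and $U''$ may vanish. For instance, every collision of finitely many KdV solitons is reproduced by the Euler equations on each current satisfying \eqref{hyp}.

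The initial surface is arbitrary in the KdV scaling, but the initial velocity is well-prepared to high order, in the spirit of \cite{BK}. The proof gives $M=473$, a value which we have not tried to lower. We do not treat data which match the KdV profile only up to $O(\e^4)$. Such data excite the continuous spectrum of the current, and their vorticity is expected to develop small vertical scales.

\medskip

The proof has three parts. We first construct approximate solutions of arbitrary order. The usual expansion involves $\p_X^{-1}$ and may leave $L^2$, so we solve a fast transport system exactly at each step.

We then estimate the error in $L^2$ with a modulated version of the conserved quantity
$$
\mbox{energy}\ -\ U(1)\times\mbox{momentum}\ +\ \mbox{Casimir}.
$$
The Casimir is that of Arnold \cite{Ar}, and weighted vorticity estimates of this kind were developed for the hydrostatic equations between rigid walls in \cite{Br,G1,MW}. A combination of energy and momentum also yields the uniform bounds in the KdV limit of the nonlinear Schr\"odinger equation \cite{CR}, where the momentum is multiplied by the speed of the wave. Here it is multiplied by the local speed of the surface. The resulting multiplier vanishes on $\Gamma_t$, the functional is nonnegative by \eqref{hyp}, and its growth rate is $O(\e^3)$.

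Finally, we bound a high Sobolev norm by a fixed power of $1/\e$. For this, only the terms of top order need small coefficients, and \eqref{hyp} plays no role. The accuracy of the approximation then compensates for all polynomial losses, as in \cite{G2}.

Section \ref{sec2} contains the estimate in high norm and the proof of Theorem \ref{thloc}. The approximate solutions are built in Section \ref{sec3}, and Theorem \ref{thmain} is proved in Section \ref{sec4}.

\section{Proof of Theorem \ref{thloc}}\label{sec2}

\subsection{Preliminaries}

We shall use the following identities both for the derivatives of a solution and for the difference of two solutions. Integrals on $\Gamma_t$ are taken with respect to $dx$.

\begin{lem}\label{ident}
Let $(\eta,u,p)$ be a smooth solution, and let $V\in H^1(\Omega_t)$ be a vector field with $V_2=0$ on $\{y=0\}$.

\noindent i) Suppose that $V,Q,H$ are $C^1$ in time with values in $H^1$, and that
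$$
D_tV+V\cdot\nabla\tilde u+\nabla Q=F,\quad\dv V=G\ \mbox{ in }\Omega_t,\qquad
Q=bH,\quad \p_tH+\p_x(\alpha H)=V\cdot\nn+F_0\ \mbox{ on }\Gamma_t,
$$
with $\tilde u,b,\alpha$ bounded and Lipschitz. Then
\begin{align*}
\frac12\frac d{dt}\Big(\int_{\Omega_t}|V|^2+\int_\R bH^2\Big)={}&-\int_{\Omega_t}(V\cdot\nabla\tilde u)\cdot V+\int_{\Omega_t}(F\cdot V+QG)\\
&+\int_\R\Big(\frac12(b_t+\alpha b_x-b\alpha_x)H^2+bHF_0\Big).
\end{align*}
ii) If $Z\in W^{1,\infty}(\Omega_t)$ satisfies $Z=0$ on $\Gamma_t$ and $Z_2=0$ on $\{y=0\}$, then
$$
\int_{\Omega_t}(V\cdot\nabla Z)\cdot V=\int_{\Omega_t}\Big(\frac12|V|^2\dv Z-(Z\cdot V)\dv V-(Z_1V_2-Z_2V_1)\curl V\Big).
$$
\end{lem}

\noindent{\bf Proof of Lemma \ref{ident}.} For i), take the scalar product of the first equation with $V$. The pressure gives the boundary term $-\int bH\,V\cdot\nn$, in which we insert the equation for $H$. For ii), integrate against $Z$ the identity
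$$
\dv\big(V\otimes V-\tfrac12|V|^2\,{\rm Id}\big)=V\dv V+(V_2,-V_1)\curl V .
$$
The boundary terms vanish by the assumptions on $Z$ and $V$.\fin

\subsection{Polynomial estimates in high norm}

Fix $\chi\in C_c^\infty(\R)$ with $\chi(0)=1$, and for $0\le\nu\le1$ let
$$
\cU=\cU^\nu=\Big(\chi(\nu x)U(y),\ -\nu\chi'(\nu x)\int_0^yU\Big).
$$
This field is divergence free, and $\cU^0=(U,0)$. Uniformly in $\nu$, its derivatives are bounded on $\R\times[0,2]$, and $\p_x\cU$ and $\cU_2$ are bounded in every Sobolev space. In this subsection $\cU$ replaces $(U,0)$ in the definition of a smooth solution, and we set
$$
N_k=\|\eta\|_{H^k}+\|u-\cU\|_{H^k(\Omega_t)},\qquad d=\|\p_x\eta\|_{W^{5,\infty}}+\|\p_xu\|_{W^{5,\infty}(\Omega_t)} .
$$
Let $\phi(t,x,z)$ be the bounded harmonic function on $\R\times(0,1)$ equal to $0$ at $z=0$ and to $\eta$ at $z=1$. If $|\p_z\phi|\le1/2$, then $(x,z)\mapsto(x,z+\phi)$ maps this strip onto $\Omega_t$. We use this map to identify functions on the two domains. Derivatives of $\phi$ are always taken in the variables $(t,x,z)$.

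\begin{lem}\label{high}
Let $k\ge10$, $L\ge1$ and $0<\delta\le1$. Consider a smooth solution on $[0,t_1]$, with $t_1\le L/\delta$, such that
$$
N_{k-1}\le L,\qquad d\le L\delta,\qquad |\p_z\phi|\le\tfrac12,\qquad a\ge\tfrac12 .
$$
Let $\Theta\ge1$ bound the gradient of the flow of $u$ between any two times of $[0,t_1]$. Then
$$
N_k(t)\le C\,\delta^{-2}\,\Theta^{k-1}\big(1+N_k(0)\big),\qquad 0\le t\le t_1,
$$
where $C$ depends only on $k$, $L$ and $U$.
\end{lem}

\noindent{\bf Proof of Lemma \ref{high}.} All terms controlled by
$$
B=1+\|\eta\|_{H^{k-1/2}}+\|\omega-\curl\cU\|_{H^{k-1}(\Omega_t)}\le C(1+N_k)
$$
will be treated as source terms. We have $\|\phi\|_{H^{s+1/2}}\le C\|\eta\|_{H^s}$ for $s\ge1$, and $\|\p_t\eta\|_{H^{k-3/2}}\le CB$ by the kinematic condition and the trace theorem. Hence
\begin{equation}\label{phiB}
\|\phi\|_{H^k}+\|\p_t\phi\|_{H^{k-1}}\le CB .
\end{equation}
In each product below, at most one factor carries more than $k/2+1$ derivatives. The other factors are bounded in $L^\infty$, because $N_{k-1}\le L$ and $k/2+1\le k-3$. We write $\underline u$ for the trace of $u$ on $\Gamma_t$.

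\step{Step 1: the pressure.} We claim that, without using the assumption on $a$,
\begin{gather}
|a-1|+|\p_xa|+|\p_ta|+\|\p_x\phi\|_{W^{1,\infty}}+\|\p_t\phi\|_{W^{1,\infty}}\le Cd,\label{taylor}\\
\|p\|_{H^{k-1}(\Omega_t)}\le C,\qquad \|p\|_{H^k(\Omega_t)}\le CB.\label{press}
\end{gather}
Since $u_2=-\int_0^y\p_xu_1$, both $u_2$ and $\p_t\eta$ are $O(d)$ in $W^{5,\infty}$. Schauder estimates then give the bounds on $\phi$. The function $\pi=p-\eta$ solves
$$
-\Delta\pi=2(\p_xu_1)^2+2\p_yu_1\,\p_xu_2+\p_x^2\eta,\qquad \pi_{|\Gamma_t}=0,\qquad \p_y\pi_{|y=0}=0 .
$$
The source is $O(d)$ in $W^{4,\infty}$. By the maximum principle, with the barrier $4-y^2$, and Schauder estimates, $\pi=O(d)$ in $W^{4,\infty}$. The Euler equation now shows that $\p_tu=O(d)$ in $W^{3,\infty}$. Thus $\Delta\p_t\pi=O(d)$ in $W^{2,\infty}$, while $\p_t\pi=-\p_t\eta\,\p_y\pi$ on $\Gamma_t$ and $\p_y\p_t\pi=0$ on the bottom. In the same way we get $\p_t\pi=O(d)$ in $W^{2,\infty}$. As $a=1-\p_y\pi_{|\Gamma_t}$, this proves \eqref{taylor}.

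For \eqref{press}, note that $\Delta p$ is bounded in $H^{k-2}$ and that $p=\eta$ on $\Gamma_t$. On the strip, $p$ solves a uniformly elliptic equation in divergence form whose coefficients are smooth functions of $\nabla\phi$. The standard tame estimate (see \cite[Chapter 2]{L1}) gives $\|p\|_{H^j}\le C(1+\|\phi\|_{H^j})$ for $j=k-1,k$, and we conclude by \eqref{phiB}.

\step{Step 2: the vorticity.} We prove that
\begin{equation}\label{vort}
\|\omega-\curl\cU\|_{H^{k-1}}\le CS,\qquad S=\delta^{-1}\Theta^{k-1}\big(1+N_k(0)\big).
\end{equation}
Let $\varpi=\omega-\curl\cU$, which is bounded in $H^{k-2}$. The function $D_t\varpi=-u\cdot\nabla\curl\cU$ is bounded in $H^{k-1}$, since $\p_x\curl\cU$ and $u_2$ are. Let $\xi^1,\dots,\xi^{k-1}$ solve $\dot\xi=\xi\cdot\nabla u$ along a trajectory. Then
$$
\frac d{dt}\,\nabla^{k-1}\varpi(\xi^1,\dots,\xi^{k-1})=\mathsf F(\xi^1,\dots,\xi^{k-1}),
$$
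where the tensor $\mathsf F$ is the sum of $\nabla^{k-1}D_t\varpi$ and of products of $\nabla^ju$ and $\nabla^{k-j}\varpi$ with $2\le j\le k-1$. These products contain at most $k-1$ derivatives of $u$ in each factor, so $\|\mathsf F\|_{L^2}\le C$. We prescribe the $\xi^i$ at the final time and integrate. Since the flow preserves area, this gives $\|\nabla^{k-1}\varpi(t)\|_{L^2}\le C\Theta^{k-1}(N_k(0)+t)$, and \eqref{vort} follows.

\step{Step 3: the tangential derivatives.} Let $\cZ=\p_x+\theta\p_y$, with $\theta=\p_x\phi$, be the horizontal derivative of the strip. As in \cite{Al,MR}, we use the good unknown
$$
f^\sharp=\cZ^kf-\p_x^k\phi\;\p_yf .
$$
By the chain rule,
\begin{equation}\label{faa}
f^\sharp=\sum_{2\le|\alpha|\le k}c_\alpha\,\p^\alpha f,
\end{equation}
where $\p^\alpha$ are derivatives in $(x,y)$. The terms with $|\alpha|=k$ add up to $\nabla^kf(\tau,\dots,\tau)$, with $\tau=(1,\theta)$. For $|\alpha|<k$, the coefficient $c_\alpha$ is a combination of products $\prod_l\p_x^{i_l}\phi$ with $\sum_l(i_l-1)=k-|\alpha|$, so that $i_l\le k-1$. For $\p=\p_t,\p_x$ or $\p_y$, we have
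$$
\p(f^\sharp)=(\p f)^\sharp+\sum_\alpha(\p c_\alpha)\,\p^\alpha f .
$$
If $|\alpha|=k$, then $\p c_\alpha$ is bounded in $L^2$, and it is $O(\delta)$ in $L^\infty$ by \eqref{taylor}. If $|\alpha|<k$, it involves only derivatives of $\phi$ controlled by \eqref{phiB}. With \eqref{press}, we find that the last sum is bounded in $L^2$ by $C(\delta N_k+B)$ for $f=u$ and for $f=p$. Next,
$$
(u\cdot\nabla u)^\sharp=u^\sharp\cdot\nabla u+u\cdot(\nabla u)^\sharp+\sum_{0<j<k}\binom kj\cZ^ju\cdot\cZ^{k-j}\nabla u .
$$
In this sum the terms with $j\ge2$ are bounded in $L^2$. The term with $j=1$ is bounded by $C\delta(1+N_k)$, because $\cZ u=O(\delta)$. Consequently, $V=u^\sharp$ and $Q=p^\sharp$ satisfy
\begin{equation}\label{goodint}
D_tV+V\cdot\nabla u+\nabla Q=F,\qquad \dv V=G,\qquad \curl V=\omega^\sharp+G',
\end{equation}
with
$$
\|F\|_{L^2}+\|G\|_{L^2}+\|G'\|_{L^2}\le C(\delta N_k+B),\qquad \|Q\|_{L^2}\le CB,\qquad \|V\|_{L^2}\le C(1+N_k).
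$$

On the bottom, $\phi=0$ and thus $V_2=0$. On $\Gamma_t$ we have $Q=aH$, with $H=\p_x^k\eta$. We apply $\p_x^k$ to $\p_t\eta=\underline u_2-\underline u_1\p_x\eta$, and use that $\p_yu\cdot\nn=-\p_x\underline u_1$ by incompressibility. This yields $\p_tH+\p_x(\underline u_1H)=V\cdot\nn+F_0$, where
$$
F_0=-k\,\p_x\underline u_1\,H-\sum_{j=2}^{k-1}\binom kj\p_x^j\underline u_1\;\p_x^{k+1-j}\eta .
$$
The first term and the term with $j=k-1$ contain a factor $O(\delta)$, and the others are bounded in $L^2$. Hence $\|F_0\|_{L^2}\le C(\delta N_k+B)$. By Lemma \ref{ident} i) and \eqref{taylor}, the energy $E=\frac12\int|V|^2+\frac12\int aH^2$ satisfies
\begin{equation}\label{dE}
\frac{dE}{dt}\le\Big|\int_{\Omega_t}(V\cdot\nabla u)\cdot V\Big|+C(\delta N_k+B)(1+N_k).
\end{equation}

\step{Step 4: the shear term.} The matrix $\nabla u$ is not small. We show nevertheless that
\begin{equation}\label{shear}
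\Big|\int_{\Omega_t}(V\cdot\nabla u)\cdot V\Big|\le C(\delta N_k+B)(1+N_k).
\end{equation}
Let $\psi\in H^1_0(\Omega_t)$ solve $\Delta\psi=\curl V$, and put $V^r=(\p_y\psi,-\p_x\psi)$. We have
$$
\curl V=\cZ(\cZ^{k-1}\omega)-\p_x^k\phi\,\p_y\omega+G',\qquad \|\cZ^{k-1}\omega\|_{L^2}\le CB .
$$
Since $\cZ$ has Lipschitz coefficients, the Poincar\'e inequality gives
$$
\|V^r\|_{L^2}\le C\|\curl V\|_{H^{-1}}\le C(\delta N_k+B).
$$
Thus we may replace $V$ in \eqref{shear} by $V'=V-V^r$. This field is curl free, is tangent to the bottom, and has divergence $G$. The field $Z=(u_1-\underline u_1,0)$ vanishes on $\Gamma_t$, and both $\nabla(u-Z)$ and $\dv Z$ are $O(\delta)$. By Lemma \ref{ident} ii),
$$
\Big|\int_{\Omega_t}(V'\cdot\nabla u)\cdot V'\Big|\le C\delta\|V'\|_{L^2}^2+C\|V'\|_{L^2}\|G\|_{L^2},
$$
which proves \eqref{shear}.

\step{Step 5: conclusion.} A homogeneous polynomial vector field $P$ of degree $k$ with $\dv P=\curl P=0$ satisfies $P_1-iP_2={\rm const}\,(x+iy)^k$. It therefore vanishes if $P(\tau)=0$. Since $\theta$ is bounded, it follows that, pointwise,
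$$
|\nabla^k(u-\cU)|\le C\big(|\nabla^{k-1}\varpi|+|\nabla^k(u-\cU)(\tau,\dots,\tau)|\big).
$$
By \eqref{faa}, $\nabla^k(u-\cU)(\tau,\dots,\tau)-V$ is bounded in $L^2$. Together with \eqref{vort} and $a\ge1/2$, this gives $N_k^2\le C(E+S^2)$. By interpolation, we also have $B\le C(S+N_k^{1/2})$. We insert these bounds in \eqref{dE} and \eqref{shear}, and use Young's inequality and $S\ge\delta^{-1}$:
$$
\frac{dE}{dt}\le C\delta(1+N_k)^2+C\delta^{-1}B^2\le C\delta E+C\delta^{-1}S^2 .
$$
As $t_1\le L/\delta$, the Gronwall inequality yields $E\le C\delta^{-2}S^2$, and the lemma follows.\fin

\subsection{End of the proof of Theorem \ref{thloc}}

For $\nu>0$, the velocity $u_0-(U,0)+\cU^\nu$ belongs to $H^\infty(\Omega_0)$. If $\delta_0$ and $\nu$ are small, the corresponding datum satisfies $N_{10}\le1/2$ and $|\p_z\phi|\le1/4$. It also satisfies $a\ge3/4$, by the estimate of $\pi$ in Step 1. Theorem \ref{thW} provides a smooth solution.

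As long as $t\le1$, $N_9\le1$, $|\p_z\phi|\le1/2$ and $a\ge1/2$, we may apply Lemma \ref{high} with $\delta=1$ and $\Theta\le C$. It bounds $N_{10}$ uniformly in $\nu$. By \eqref{press}, $D_t(u-\cU)=-\nabla p-u\cdot\nabla\cU$ and $\p_t\eta$ are then bounded in $H^9$. By \eqref{taylor}, $\p_ta$ and $\p_t\p_z\phi$ are bounded too. The conditions on $N_9$, $\phi$ and $a$ thus persist on an interval $[0,t_0]$ independent of $\nu$, on which the solution exists by Theorem \ref{thW}. Lemma \ref{high} and an induction on $k$ bound all the $N_k$ on $[0,t_0]$, and the equations then bound the time derivatives. By the Ascoli theorem, a subsequence converges locally as $\nu\to0$ to a smooth solution with datum $(\eta_0,u_0)$.

To prove uniqueness, denote this solution with bars, and extend its stream function and its pressure smoothly above its surface. Let $(\eta,u,p)$ be another smooth solution with the same datum, and let $\rho=\eta-\bar\eta$. The difference solves the system \eqref{diff} below, whose derivation is purely algebraic. Here $R_2=0$, and $R_1$ is Lipschitz and vanishes for $y\le1+\bar\eta$, so that $\|R_1\|_{L^2(\Omega_t)}\le C\|\rho\|_{L^2}$. Moreover $b\ge1/4$ as long as $\rho$ is small. Lemma \ref{ident} i) and the Gronwall inequality show that the difference is zero.\fin

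\section{Construction of approximate solutions}\label{sec3}

Fix $\lambda_*\in(1,2)$ such that $\gamma\ne0$ on $[0,\lambda_*]$, and let $y_*=(1+\lambda_*)/2$. The objects of Subsection 1.1 make sense for $0\le\lambda\le\lambda_*$, the surface being still $\lambda=1$.

A family of functions of $(T,X,\lambda)$, or of $(T,X,y)$, is called \emph{bounded} if each of its derivatives is bounded in $L^\infty_T(L^2)$ uniformly for small $\e$. Products of bounded families are bounded. We write $f=\cO(\e^j)$ if $\e^{-j}f$ is bounded. In the original variables this implies, for every $m$,
$$
\|f\|_{W^{m,\infty}}\le C\e^j,\qquad \|f\|_{H^m}\le C\e^{j-1/2},\qquad \p_tf,\ \p_xf=\cO(\e^{j+1}).
$$

\begin{lem}\label{app}
Let $M$ be an integer. For small $\e$ there exist $\bar\eta,\bar u,\bar p,\bar\Lambda$, defined for $0\le t\le T_0\e^{-3}$, $x\in\R$ and $0\le y\le y_*$, with the following properties.

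\noindent i) We have $\bar\eta(0,x)=\e^2A_0(\e x)$, and
\begin{gather*}
\bar\eta=\e^2A+\cO(\e^4),\qquad \bar u_1=U-\e^2A\vartheta'+\cO(\e^4),\qquad \bar u_2=\e^3A_X\vartheta+\cO(\e^5),\\
\bar p=\cO(\e^2),\qquad \p_y\bar p=\cO(\e^4),\qquad \bar\Lambda=y+\cO(\e^2).
\end{gather*}
ii) The field $\bar u$ is divergence free. Moreover $\bar u_2=\bar\Lambda=0$ at $y=0$, while $\bar p=\bar\eta$ and $\bar\Lambda=1$ at $y=1+\bar\eta$.

\noindent iii) With $\bar D_t=\p_t+\bar u\cdot\nabla$, the remainders
\begin{align*}
R_1&=\bar D_t\bar u+\nabla\bar p,& R_2&=\p_t\bar\eta-(\bar u_2-\bar u_1\p_x\bar\eta)_{|y=1+\bar\eta},\\
R_3&=\bar D_t\bar\Lambda,& R_4&=\curl\bar u-U'(\bar\Lambda)
\end{align*}
are $\cO(\e^{M+1})$.
\end{lem}

\subsection{Properties of the long wave operator}

The operator $\cL$ is bounded on $\mathcal H^j=H^j(0,\lambda_*)\times\mathbb C$ for every $j\ge0$, and it is invertible on $\ker\ell$. Indeed, if $\ell(F)=0$, then $W=(F_1/\gamma-\beta[F]/\gamma^2,\ F_2/\gamma(1))$ satisfies $\zeta(1)=0$ and $\beta[W]=\beta[F]/\gamma$. Hence $\cL W=F$, and we may subtract a multiple of $r$ to get $\ell(W)=0$. For injectivity, \eqref{betaL} shows that $\ker\cL$ is spanned by $r$, and $\ell(r)\neq0$. We denote this inverse by $\cL^{-1}$.

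\begin{lem}\label{fast}
Let $F$ be a bounded family on $[T_1,T_0]$ which vanishes near $T=T_1$ and satisfies $\ell(F)=0$. Then the solution of
$$
\mu\,\p_TW+\cL\,\p_XW=\p_XF,\qquad W_{|T=T_1}=0,
$$
is a bounded family, and $\ell(W)=0$.
\end{lem}

\noindent{\bf Proof of Lemma \ref{fast}.} We first show that
\begin{equation}\label{group}
\|e^{-is\cL}\|_{\mathcal H^j\to\mathcal H^j}\le C_j(1+|s|)^{2j+2},\qquad s\in\R .
\end{equation}
Let $i\p_sW=\cL W$, and put $\beta=\beta[W]$, $v=\beta-U'\zeta$ and $\psi=\int_0^\lambda v$. By \eqref{betaL},
$$
i\p_s\zeta=\gamma\zeta+\psi,\qquad i\p_sv=\gamma v-U'\psi+\zeta(1),\qquad \p_\lambda v=-U''\zeta .
$$
Denoting complex conjugation by a star, we obtain
$$
\frac12\frac d{ds}\Big(\int_0^1|v|^2+|\zeta(1)|^2\Big)=-{\rm Im}\int_0^1U'\psi\,v^*=-{\rm Im}\int_0^1\big(U-U(1)\big)U''\psi\,\zeta^*,
$$
after an integration by parts. It follows that
$$
\int_0^1|v|^2+|\zeta(1)|^2+\int_0^1\big(U-U(1)\big)U''|\zeta|^2
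$$
does not depend on $s$. The last weight is nonnegative by \eqref{hyp}, so $|\zeta(1)|\le C\|W(0)\|_{\mathcal H^0}$ for all $s$. We now solve, for each $\lambda$, the equations $i\p_s\beta=\gamma\beta+\zeta(1)$ and $i\p_sh=\gamma h+\beta$. Each of them costs a factor $(1+|s|)^{j+1}$ in $H^j$. As $\kappa=\beta(1)$, this proves \eqref{group}.

Let $\xi$ be the Fourier variable of $X$ and $\varsigma=\xi/\mu$. Then
$$
\widehat W=\mathcal S\widehat F,\qquad \mathcal Sf(T)=i\varsigma\int_{T_1}^Te^{-i\varsigma(T-T')\cL}f(T')\,dT' .
$$
For $|\varsigma|\le1$, the operator $\mathcal S$ is uniformly bounded. For $|\varsigma|\ge1$, an integration by parts in $T'$ gives
$$
\mathcal S\widehat F=\cL^{-1}\widehat F-\frac1{i\varsigma}\,\mathcal S\big(\cL^{-1}\p_T\widehat F\big).
$$
We iterate this identity $2j+3$ times and use \eqref{group}. In both cases,
$$
\|\widehat W(T,\xi)\|_{\mathcal H^j}\le C\sum_{l\le 2j+3}\Big(\|\p_T^l\widehat F(T,\xi)\|_{\mathcal H^j}+\int_{T_1}^{T_0}\|\p_T^l\widehat F(T',\xi)\|_{\mathcal H^j}\,dT'\Big),
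$$
uniformly in $\xi$ and $\mu$. We conclude by the Plancherel theorem, since $\p_T$ and $\p_X$ commute with the problem. Finally $\ell(W)=0$, because $\ell\circ\cL=0$.\fin

\subsection{Proof of Lemma \ref{app}}

Choose an integer $n\ge2$ with $2n\ge M+1$. Given $W$, let $q_0=\beta[W]$ and $q_{j+1}=\beta[W]+\mu\cG(h,q_j)$. We take $q=q_n$, and define $w$ by \eqref{defw} and $\cN_\mu(W)$ by the formula following \eqref{syst}. Then $\cN_\mu$ is a polynomial in $\mu$ and $W$ without constant term. It is built from products, derivatives in $X$, and integrals and traces in $\lambda$, so it preserves bounded families. For bounded $W$, equation \eqref{defq} holds up to $\cO(\mu^{n+1})$.

\step{Step 1: solving \eqref{syst} to any order.} Let $\Pi F=F-\ell(F)r/(2I_3)$ be the projection on $\ker\ell$. We look for $W=\tilde Ar+\mu\tilde W$ with $\ell(\tilde W)=0$. The left-hand side of \eqref{syst} is then $\mu\big(S_1r/(2I_3)+S_2\big)$, where
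$$
S_1=2I_3\,\p_T\tilde A+\p_X\ell\big(\cN_\mu(W)\big),\qquad S_2=\mu\,\p_T\tilde W+\p_X\big(\cL\tilde W+\Pi\cN_\mu(W)\big).
$$
We prove by induction on $j\ge1$ that there are bounded families $\tilde A=A+\cO(\mu)$ and $\tilde W$ on $[-2^{-j},T_0]$ such that
\begin{equation}\label{induc}
S_1=\cO(\mu^j),\qquad S_2=\mu^j\p_XF,\qquad \zeta(0,\cdot,1)=A_0+\cO(\mu^j),
\end{equation}
where $F$ is bounded and $\ell(F)=0$. Let $\chi_j(T)$ be smooth, equal to $0$ near $T=-2^{-j}$ and to $1$ for $T\ge-2^{-j-1}$.

For $j=1$, we take $\tilde A=A$, and we let $\tilde W$ be given by Lemma \ref{fast} on $[-1,T_0]$ with $F=-\chi_0\Pi\cN_0(Ar)$. Then \eqref{induc} follows from \eqref{ellN} and (KdV).

Assume \eqref{induc} for some $j$. We first replace $\tilde A$ by $\tilde A+\mu^jA'$, where
$$
2I_3\,\p_TA'-\p_X\big(3I_4AA'+J\p_X^2A'\big)=-\mu^{-j}S_1,\qquad A'(0)=\mu^{-j}\big(A_0-\zeta(0,\cdot,1)\big).
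$$
The usual $H^m$ energy estimates for this linear equation show that $A'$ is bounded. After this correction, $S_1=\cO(\mu^{j+1})$ by \eqref{ellN}, and $\zeta(0,\cdot,1)=A_0$ exactly. Moreover $S_2=\mu^j\p_XF'$, with $F'$ bounded and $\ell(F')=0$. We then replace $\tilde W$ by $\tilde W+\mu^jW'$, where $W'$ is given by Lemma \ref{fast} with $F=-\chi_jF'$. This changes $W$ by $\cO(\mu^{j+1})$ only, and gives \eqref{induc} for $j+1$.

Starting from $j=n$ and making only the first correction, we obtain a family $W=Ar+\cO(\mu)$ on $[0,T_0]$ which solves \eqref{syst} up to $\cO(\mu^{n+1})$ and satisfies $\zeta(0,\cdot,1)=A_0$.

\step{Step 2: return to Eulerian variables.} Define $Y$, $V_1$, $V_2$ by \eqref{ansatz}, and let $K=V_1+V_2Y_x$. Then \eqref{sl1} holds exactly, and \eqref{sl2}--\eqref{sl4} hold up to $\cO(\mu^n)$. Let $\bar\Lambda(t,x,\cdot)$ be the inverse of $Y(t,x,\cdot)$, and set
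$$
\bar\eta=Y_{|\lambda=1}-1,\qquad \bar u=V(t,x,\bar\Lambda),\qquad \bar p=\bar\eta+\int_y^{1+\bar\eta}\bar D_t\bar u_2\,dy' .
$$
By \eqref{sl1}, we have $\bar u=(\p_y\bar\psi,-\p_x\bar\psi)$ with $\bar\psi=\int_0^{\bar\Lambda}V_1Y_\lambda\,d\lambda$. This gives ii). Property i) follows from \eqref{leading} and the identity $\gamma\vartheta'=1+U'\vartheta$.

Integrating \eqref{sl3} in $\lambda$, we find that $R_0=Y_t+V_1Y_x-V_2$ is $\cO(\mu^n)$. So are $R_2=R_{0|\lambda=1}$ and $R_3=-R_0/Y_\lambda$. The left-hand side of \eqref{sl2} equals $Y_\lambda\curl\bar u$, hence $R_4=\cO(\mu^n)$.

The second component of $R_1$ is zero by the choice of $\bar p$. The $y$-derivative of its first component is thus
$$
\curl R_1=\bar D_t\curl\bar u=U''(\bar\Lambda)R_3+\bar D_tR_4=\cO(\mu^n).
$$
It remains to evaluate this component on the surface, where it equals $R_1\cdot\tau=\bar D_t\bar u\cdot\tau+\p_x\bar\eta$, with $\tau=(1,Y_x)$. We have
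$$
(\p_t+V_1\p_x)V=\bar D_t\bar u+R_0\,\p_y\bar u,\qquad (\p_t+V_1\p_x)Y_x=\p_x(V_2+R_0)-Y_x\p_xV_1,
$$
and therefore
$$
\p_tK+\p_x\big(V_1K-\tfrac12|V|^2\big)=\bar D_t\bar u\cdot\tau+R_0\,\p_y\bar u\cdot\tau+V_2\,\p_xR_0 .
$$
Since $V_1K-\frac12|V|^2=\frac12K^2-\frac12V_2^2(1+Y_x^2)$, equation \eqref{sl4} shows that $R_1\cdot\tau=\cO(\mu^n)$ on the surface. This proves iii).\fin

\section{Proof of Theorem \ref{thmain}}\label{sec4}

We take $M=473$ in Lemma \ref{app} and define $u_0^\e=\bar u(0)$. It suffices to consider an admissible datum satisfying \eqref{ball}. We use the notation of Section \ref{sec2} with $\nu=0$. The constants depend only on $U$, $c$, $A_0$ and $T_0$, and $\e$ is small.

\subsection{Preliminaries}

Let $(\eta,u,p)$ be the solution given by Theorem \ref{thloc}, and set
$$
v=u-\bar u\ \mbox{ in }\Omega_t,\qquad \rho=\eta-\bar\eta .
$$
Until the last subsection, we work on an interval $[0,t_1]$, with $t_1\le T_0\e^{-3}$, on which the solution exists and satisfies
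\begin{equation}\label{boot}
\|\rho\|_{H^{10}}+\|v\|_{H^{10}(\Omega_t)}\le\e^9 .
\end{equation}
By Lemma \ref{app} i), Sobolev embedding and \eqref{taylor}, this implies
\begin{equation}\label{conseq}
1+\eta<y_*,\qquad N_{10}\le C\e^{3/2},\qquad d\le C\e^3,\qquad |\p_z\phi|\le\tfrac12,\qquad a\ge\tfrac12 .
\end{equation}

The bound $\nabla u=O(1)$ alone would allow the flow to stretch exponentially. The next lemma rules this out.

\begin{lem}\label{flow}
The gradient of the flow of $u$ between any two times of $[0,t_1]$ is at most $C\e^{-3}$.
\end{lem}

\noindent{\bf Proof of Lemma \ref{flow}.} We have
\begin{equation}\label{DtL}
D_t\bar\Lambda=v\cdot\nabla\bar\Lambda+R_3=O(\e^9)\quad\mbox{in }W^{1,\infty}.
\end{equation}
Let $\dot\xi=\xi\cdot\nabla u$ along a trajectory, and let $\xi_\perp=\xi\cdot\nabla\bar\Lambda$. Since $\p_x\bar\Lambda=O(\e^3)$ and $\p_y\bar\Lambda\ge1/2$, we have $|\xi_2|\le C(|\xi_\perp|+\e^3|\xi_1|)$. Using $\p_xu_1=O(\e^3)$ and $\dot\xi_\perp=\xi\cdot\nabla D_t\bar\Lambda$, we get
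$$
|\dot\xi_1|\le C\e^3|\xi_1|+C|\xi_\perp|,\qquad |\dot\xi_\perp|\le C\e^9\big(|\xi_1|+|\xi_\perp|\big).
$$
Hence $\e^3|\xi_1|+|\xi_\perp|$ grows at a rate at most $C\e^3$, forward and backward in time. It varies by a bounded factor on $[0,t_1]$, and the lemma follows.\fin

\subsection{Uniform estimates}

\begin{lem}\label{low}
On $[0,t_1]$, we have $\|\rho\|_{L^2}+\|v\|_{L^2(\Omega_t)}\le C\e^{M-3}$.
\end{lem}

\noindent{\bf Proof of Lemma \ref{low}.} We write $v_*(t)=\sup_{[0,t]}\|v\|_{L^2}$.

\step{Step 1: the equations for the difference.} Define
$$
b=1-\int_0^1\p_y\bar p(t,x,1+\bar\eta+s\rho)\,ds,\qquad \alpha=\int_0^1\bar u_1(t,x,1+\bar\eta+s\rho)\,ds .
$$
Since $\bar p=\bar\eta$ at $y=1+\bar\eta$, we have $p-\bar p=b\rho$ on $\Gamma_t$. Let $\bar\psi$ be the stream function of $\bar u$. Then
$$
\p_t\eta=v\cdot\nn-\p_x[\bar\psi(t,x,1+\eta)],\qquad \p_t\bar\eta=R_2-\p_x[\bar\psi(t,x,1+\bar\eta)] .
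$$
We thus obtain the exact system
\begin{equation}\label{diff}
\left\{\begin{array}{ll}
D_tv+v\cdot\nabla\bar u+\nabla(p-\bar p)=-R_1,\quad\dv v=0&\mbox{in }\Omega_t,\\
p-\bar p=b\rho,\quad \p_t\rho+\p_x(\alpha\rho)=v\cdot\nn-R_2&\mbox{on }\Gamma_t,
\end{array}\right.
\end{equation}
with $v_2=0$ on the bottom. By Lemma \ref{app} i) and \eqref{boot}, the functions $b-1$, $b_t$, $b_x$ and $\alpha_x$ are $O(\e^3)$. Lemma \ref{ident} i) shows that $\cE_0=\frac12\int|v|^2+\frac12\int b\rho^2$ satisfies
\begin{equation}\label{dE0}
\frac{d\cE_0}{dt}\le-\int_{\Omega_t}(v\cdot\nabla\bar u)\cdot v+C\e^3\cE_0+C\e^M\cE_0^{1/2}.
\end{equation}

\step{Step 2: the displacement of the vorticity lines.} Let $\Lambda$ solve
$$
D_t\Lambda=0,\qquad \Lambda(0,x,y)=\bar\Lambda\Big(0,\,x,\,y\,\frac{1+\bar\eta(0,x)}{1+\eta_0(x)}\Big).
$$
It takes its values in $[0,1]$, and equals $1$ on $\Gamma_t$. The function $\sigma=\bar\Lambda-\Lambda$ is initially $O(\e^M)$ in $L^2\cap W^{1,\infty}$, and
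\begin{equation}\label{Dts}
D_t\sigma=v\cdot\nabla\bar\Lambda+R_3 .
\end{equation}
We integrate along the trajectories, using \eqref{DtL} and, for the gradient, Lemma \ref{flow}. This gives
\begin{equation}\label{sig}
\|\sigma\|_{L^\infty}\le C\e^6,\qquad \|\nabla\sigma\|_{L^\infty}\le C\e^3,\qquad \|\sigma\|_{L^2}\le C\e^{-3}(v_*+\e^M).
\end{equation}
The function $\omega-U'(\Lambda)$ is transported by the flow, and it is $O(\e^M)$ in $L^2$ at $t=0$. As $\curl\bar u=U'(\Lambda+\sigma)+R_4$, Taylor's formula and \eqref{sig} yield
\begin{equation}\label{curlv}
\big\|\curl v+U''(\Lambda)\sigma\big\|_{L^2}\le C\|\sigma^2\|_{L^2}+C\e^M\le C\e^3v_*+C\e^M .
\end{equation}

\step{Step 3: the multiplier and the weight.} With $Y$ as in the proof of Lemma \ref{app}, let
$$
m(t,x,\lambda)=Y_\lambda(t,x,\lambda)\int_\lambda^1U'(\lambda')\,Y_\lambda(t,x,\lambda')\,d\lambda',
$$
and define in $\Omega_t$
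$$
Z=m(t,x,\Lambda)\,(-\p_y\bar\Lambda,\ \p_x\bar\Lambda),\qquad g=-U''(\Lambda)\,m(t,x,\Lambda).
$$
Recall that $U'$ does not change sign on $[0,1]$, that $Y_\lambda=1+O(\e^2)$, and that $\p_tY_\lambda$ and $\p_xY_\lambda$ are $O(\e^3)$. Consequently $|m_t|+|m_x|\le C\e^3|m|$ for $0\le\lambda\le1$. By \eqref{hyp}, $m(t,x,\lambda)$ has the sign of $U'(\lambda)$, and it vanishes when $U'(\lambda)=0$. Since $D_t\Lambda=0$, we deduce that
\begin{equation}\label{weight}
0\le g\le C,\qquad |D_tg|\le C\e^3g .
\end{equation}

The field $Z$ vanishes on $\Gamma_t$, where $\Lambda=1$, and $Z_2$ vanishes on the bottom, where $\bar\Lambda=0$. By \eqref{sig}, we have in $W^{1,\infty}$
$$
Z_1=-\int_{\bar\Lambda}^1U'Y_\lambda\,d\lambda'+O(\e^3),\qquad Z_2=O(\e^3).
$$
Hence $\p_xZ_1=O(\e^3)$ and $\p_yZ_1=U'(\bar\Lambda)+O(\e^3)=\p_y\bar u_1+O(\e^3)$. The other entries of $\nabla\bar u$ are $O(\e^3)$, so
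$$
|\nabla(\bar u-Z)|+|\dv Z|\le C\e^3 .
$$
Finally, $Z_1v_2-Z_2v_1=-m(t,x,\Lambda)\,v\cdot\nabla\bar\Lambda$. Lemma \ref{ident} ii) and \eqref{curlv} now give
\begin{equation}\label{cancel}
\Big|\int_{\Omega_t}(v\cdot\nabla\bar u)\cdot v-\int_{\Omega_t}g\,\sigma\;v\cdot\nabla\bar\Lambda\Big|\le C\e^3v_*^2+C\e^Mv_* .
\end{equation}

\step{Step 4: the modulated energy.} Set
$$
\cE=\frac12\int_{\Omega_t}|v|^2+\frac12\int_\R b\rho^2+\frac12\int_{\Omega_t}g\,\sigma^2,\qquad \cE_*(t)=\sup_{[0,t]}\cE .
$$
By \eqref{Dts} and \eqref{weight},
$$
\frac12\frac d{dt}\int_{\Omega_t}g\,\sigma^2\le\int_{\Omega_t}g\,\sigma\;v\cdot\nabla\bar\Lambda+C\e^3\cE+C\e^M\cE^{1/2}.
$$
We add this to \eqref{dE0}. The two terms of order one cancel by \eqref{cancel}, and we are left with
$$
\frac{d\cE}{dt}\le C\e^3\cE_*+C\e^M\cE_*^{1/2}\le C\e^3\cE_*+C\e^{2M-3}.
$$
As $\cE(0)\le C\e^{2M}$ and $t_1\le T_0\e^{-3}$, the Gronwall inequality gives $\cE\le C\e^{2M-6}$.\fin

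\subsection{End of the proof of Theorem \ref{thmain}}

By \eqref{conseq} and Lemma \ref{flow}, we may apply Lemma \ref{high} with $k=11$, $\delta=\e^3$ and $\Theta=C\e^{-3}$. Since $N_{11}(0)\le C$, we get $N_{11}\le C\e^{-36}$, and thus
$$
\|\rho\|_{H^{11}}+\|v\|_{H^{11}(\Omega_t)}\le C\e^{-36}\quad\mbox{on }[0,t_1].
$$
The domains $\Omega_t$ are uniformly Lipschitz, so we can interpolate between this bound and Lemma \ref{low}:
\begin{equation}\label{improved}
\|\rho\|_{H^{10}}+\|v\|_{H^{10}(\Omega_t)}\le C\big(\e^{M-3}\big)^{1/11}\big(\e^{-36}\big)^{10/11}=C\e^{10},
\end{equation}
because $M=473$. The constant does not depend on $t_1$. For small $\e$, this strictly improves \eqref{boot}.

Now \eqref{boot} holds for short times, by \eqref{ball}. As long as it holds, we have $N_{10}\le\delta_0$ by \eqref{conseq}, and Theorem \ref{thloc} extends the solution by the fixed time $t_0$. By continuity, the solution therefore exists and satisfies \eqref{improved} on the whole interval $[0,T_0\e^{-3}]$. Estimate \eqref{main} and its $L^2$ version follow from \eqref{improved}, Sobolev embedding and Lemma \ref{app} i).\fin

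\begin{thebibliography}{99}

\bibitem{Al} {\sc S. Alinhac,} {\it Existence d'ondes de rar\'efaction pour des syst\`emes quasi-lin\'eaires hyperboliques multidimensionnels.} Comm. Partial Differential Equations {\bf 14} (1989), 173--230.

\bibitem{AL} {\sc B. Alvarez-Samaniego and D. Lannes,} {\it Large time existence for 3D water-waves and asymptotics.} Invent. Math. {\bf 171} (2008), 485--541.

\bibitem{Ar} {\sc V. I. Arnold,} {\it On an a priori estimate in the theory of hydrodynamical stability.} Amer. Math. Soc. Transl. Ser. 2 {\bf 79} (1969), 267--269.

\bibitem{Bj} {\sc T. B. Benjamin,} {\it The solitary wave on a stream with an arbitrary distribution of vorticity.} J. Fluid Mech. {\bf 12} (1962), 97--116.

\bibitem{Bn} {\sc D. J. Benney,} {\it Long non-linear waves in fluid flows.} J. Math. and Phys. {\bf 45} (1966), 52--63.

\bibitem{BCL} {\sc J. L. Bona, T. Colin and D. Lannes,} {\it Long wave approximations for water waves.} Arch. Ration. Mech. Anal. {\bf 178} (2005), 373--410.

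\bibitem{BS} {\sc J. L. Bona and R. Smith,} {\it The initial-value problem for the Korteweg--de Vries equation.} Philos. Trans. Roy. Soc. London Ser. A {\bf 278} (1975), 555--601.

\bibitem{Br} {\sc Y. Brenier,} {\it Homogeneous hydrostatic flows with convex velocity profiles.} Nonlinearity {\bf 12} (1999), 495--512.

\bibitem{BK} {\sc G. Browning and H.-O. Kreiss,} {\it Problems with different time scales for nonlinear partial differential equations.} SIAM J. Appl. Math. {\bf 42} (1982), 704--718.

\bibitem{Bu} {\sc J. C. Burns,} {\it Long waves in running water.} Proc. Cambridge Philos. Soc. {\bf 49} (1953), 695--706.

\bibitem{CL} {\sc A. Castro and D. Lannes,} {\it Well-posedness and shallow-water stability for a new Hamiltonian formulation of the water waves equations with vorticity.} Indiana Univ. Math. J. {\bf 64} (2015), 1169--1270.

\bibitem{CR} {\sc D. Chiron and F. Rousset,} {\it The KdV/KP-I limit of the nonlinear Schr\"odinger equation.} SIAM J. Math. Anal. {\bf 42} (2010), 64--96.

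\bibitem{Cr} {\sc W. Craig,} {\it An existence theory for water waves and the Boussinesq and Korteweg--de Vries scaling limits.} Comm. Partial Differential Equations {\bf 10} (1985), 787--1003.

\bibitem{FJ} {\sc N. C. Freeman and R. S. Johnson,} {\it Shallow water waves on shear flows.} J. Fluid Mech. {\bf 42} (1970), 401--409.

\bibitem{G1} {\sc E. Grenier,} {\it On the derivation of homogeneous hydrostatic equations.} M2AN Math. Model. Numer. Anal. {\bf 33} (1999), 965--970.

\bibitem{G2} {\sc E. Grenier,} {\it On the nonlinear instability of Euler and Prandtl equations.} Comm. Pure Appl. Math. {\bf 53} (2000), 1067--1091.

\bibitem{GW} {\sc M. D. Groves and E. Wahl\'en,} {\it Small-amplitude Stokes and solitary gravity water waves with an arbitrary distribution of vorticity.} Phys. D {\bf 237} (2008), 1530--1538.

\bibitem{Hu} {\sc V. M. Hur,} {\it Exact solitary water waves with vorticity.} Arch. Ration. Mech. Anal. {\bf 188} (2008), 213--244.

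\bibitem{IRTW} {\sc M. Ifrim, J. Rowan, D. Tataru and L. Wan,} {\it The Benjamin--Ono approximation for 2D gravity water waves with constant vorticity.} arXiv:2108.08964.

\bibitem{J} {\sc R. S. Johnson,} {\it A modern introduction to the mathematical theory of water waves.} Cambridge University Press, 1997.

\bibitem{KN} {\sc T. Kano and T. Nishida,} {\it A mathematical justification for Korteweg--de Vries equation and Boussinesq equation of water surface waves.} Osaka J. Math. {\bf 23} (1986), 389--413.

\bibitem{L1} {\sc D. Lannes,} {\it The water waves problem: mathematical analysis and asymptotics.} Mathematical Surveys and Monographs 188, American Mathematical Society, 2013.

\bibitem{L2} {\sc D. Lannes,} {\it Modeling shallow water waves.} Nonlinearity {\bf 33} (2020), R1--R57.

\bibitem{LZ} {\sc X. Liu and C. Zeng,} {\it On the spectra of the gravity water waves linearized at monotone shear flows.} arXiv:2305.19524.

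\bibitem{MR} {\sc N. Masmoudi and F. Rousset,} {\it Uniform regularity and vanishing viscosity limit for the free surface Navier--Stokes equations.} Arch. Ration. Mech. Anal. {\bf 223} (2017), 301--417.

\bibitem{MW} {\sc N. Masmoudi and T. K. Wong,} {\it On the $H^s$ theory of hydrostatic Euler equations.} Arch. Ration. Mech. Anal. {\bf 204} (2012), 231--271.

\bibitem{Me} {\sc B. Melinand,} {\it Long wave approximation for water waves under a Coriolis forcing and the Ostrovsky equation.} arXiv:1603.08782.

\bibitem{SW} {\sc G. Schneider and C. E. Wayne,} {\it The long-wave limit for the water wave problem I. The case of zero surface tension.} Comm. Pure Appl. Math. {\bf 53} (2000), 1475--1535.

\bibitem{WZZZ} {\sc C. Wang, Z. Zhang, W. Zhao and Y. Zheng,} {\it Local well-posedness and break-down criterion of the incompressible Euler equations with free boundary.} Mem. Amer. Math. Soc. {\bf 270} (2021), no. 1318. See Theorems 1.1 and 1.3 of arXiv:1507.02478.

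\bibitem{Y} {\sc C.-S. Yih,} {\it Surface waves in flowing water.} J. Fluid Mech. {\bf 51} (1972), 209--220.

\bibitem{Z} {\sc V. E. Zakharov,} {\it Benney equations and quasiclassical approximation in the method of the inverse problem.} Funct. Anal. Appl. {\bf 14} (1980), 89--98.

\end{thebibliography}
\end{document}
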